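\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\bcp}{\overline{\operatorname{cap}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oP}{o_{\bb P}(1)}

\begin{document}

\title[Non-reversible random walks in a disordered potential field]
{The Eyring-Kramers formula for non-reversible random walks in a disordered potential field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-reversible random walks in a potential field whose jump rates are perturbed, on the scale of the lattice, by a stationary ergodic environment. For every potential of class $C^1$, and under moment conditions with optimal exponents, we obtain sharp asymptotics for the capacities and the mean transition times. For Morse potentials this gives the limiting dynamics among the wells, and an Eyring-Kramers formula governed by a homogenized, non-symmetric matrix.
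\end{abstract}

\maketitle

\section{Introduction}

The Eyring-Kramers formula gives, up to a factor $1+o(1)$, the mean time a metastable process needs to leave a well. For reversible random walks in a potential field it was obtained by potential theory in \cite{BEGK}, and the motion among the wells was described in \cite{LMT}. Landim and Seo \cite{LS} extended both results to non-reversible walks built from the translates of a cycle. In their formula the cycle enters through an explicit matrix $\bb A$, and the prefactor contains the negative eigenvalue of $\bb A\,\mathrm{Hess}\,F$ at the saddle point, where $F$ is the potential.

Analogous results are now known for non-reversible diffusions with a Gibbs invariant measure \cite{LMS,LPM,LeeS} and for general Fokker-Planck operators \cite{BLM}. Recently, Nectoux \cite{Nec} proved the formula predicted by Bouchet and Reygner \cite{BR} for non-Gibbsian diffusions in a smooth double well. In all these works the critical points are non-degenerate and the coefficients vary on the macroscopic scale, so that the process is approximately linear near a saddle point. Degenerate critical points have been treated for reversible diffusions in \cite{BG,AJV,ABM,Del}.

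In this article we remove both restrictions from the results of \cite{LS}. The cycles carry stationary ergodic weights, which need not be mixing, bounded, or bounded away from zero. Their lengths may be unbounded, so that no uniform sector condition is available. The stationary measure is random as well, which covers rough potentials in the spirit of Zwanzig \cite{Zw}. The potential is only of class $C^1$, and nothing is assumed on its critical set.

We prove that capacities and mean transition times are asymptotic, in probability, to deterministic quantities defined by a homogenized matrix. We compute these quantities at non-degenerate saddle points and at a large class of degenerate ones. The homogenized matrix is given by the formula of \cite{LS}, with one of the two position vectors replaced by harmonic coordinates. Examples show that the exponents in the moment conditions on the cycles cannot be lowered, that $C^1$ cannot be replaced by Lipschitz, and that almost sure convergence is false in general. It does hold for uniformly elliptic environments with a finite range of dependence, if $\nabla F$ is H\"older continuous.

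The proof uses classical tools of homogenization, namely oscillating test functions and correctors for the flux \cite{JKO}, together with exponential weights in the manner of Agmon \cite{Ag}. Without a potential field, homogenization is known for bounded cycles \cite{DK}, for divergence-free drifts with a square integrable stream matrix \cite{Oel,KT,Feh}, and for symmetric weights under first moment conditions \cite{NSS}. These results concern the diffusive scale and do not give relative errors for exponentially small capacities. We are not aware of an earlier Eyring-Kramers formula for non-reversible walks in an ergodic environment.

\section{Notation and Results}

\noindent{\bf The domain and the potential.} Let $\Xi\subset\bb R^d$ be a bounded, connected, open set with Lipschitz boundary, and let $F$ be of class $C^1$ in a neighborhood of $\overline\Xi$. We assume:

\smallskip\noindent{\bf (H1)} For each $x\in\partial\Xi$ there is a unit vector $e$ with $e\cdot\nabla F(x)<0$ such that, near $x$ and with $e$ as the upward direction, $\Xi$ is the region above a Lipschitz graph.

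\smallskip For a $C^1$ boundary with exterior normal $n$, this follows from the condition $\nabla F\cdot n>0$ of \cite{LS}.

\smallskip\noindent{\bf The environment.} Let $(\tau_x)_{x\in\bb Z^d}$ be an ergodic, measure preserving action on a probability space, with probability $\bb P$ and expectation $\bb E$. For a random variable $\varphi$, write $\varphi^x=\varphi\circ\tau_x$.

Let $\Gamma$ be a finite or countable set of cycles $\gamma=(z_0,\dots,z_L)$ in $\bb Z^d$, where $z_0=z_L=0$ is the only repeated vertex, and write $|\gamma|=L$. The steps $z_i-z_{i-1}$ are bounded uniformly over $\Gamma$. Fix a finite set $\Gamma_*\subset\Gamma$ whose steps generate the group $\bb Z^d$. The environment consists of random variables $a_\gamma\ge0$, $\gamma\in\Gamma$, and $\rho>0$ such that
\[
\tag*{\bf (H2)}
\bb E\sum_{\gamma\in\Gamma}|\gamma|^3a_\gamma<\infty\;,\qquad
\bb E\sum_{\gamma\in\Gamma_*}\frac1{a_\gamma}<\infty\;,\qquad \bb E\rho<\infty\;.
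\]
For $x,y\in\bb Z^d$, let $c(x,y)$ be the sum of $a^z_\gamma$ over the pairs $(z,\gamma)$ such that $z+\gamma$ contains the oriented edge $(x,y)$.

\smallskip\noindent{\bf The dynamics.} For $x\in N^{-1}\bb Z^d$, denote by $\gamma^N_x$ the cycle with vertices $x_i=x+z_i/N$. Let $\Xi_N$ be the union of the cycles $\gamma_x^N$, $\gamma\in\Gamma_*$, whose vertices lie in $\overline\Xi$. A cycle $\gamma^N_x$, $\gamma\in\Gamma$, is \emph{admissible} if its vertices lie in $\Xi_N$. Write $[x]$ for a point of $\Xi_N$ nearest to $x$. We require that the discretization does not break down at the boundary:

\smallskip\noindent{\bf (H3)} There is a constant $C$ such that, for large $N$, $|x-[x]|\le C/N$ on $\overline\Xi$, and any $x,y\in\Xi_N$ are joined by a path of at most $CN|x-y|$ edges of admissible cycles of $\Gamma_*$.

\smallskip This holds if $\partial\Xi$ is $C^1$ and $\Gamma_*$ is a single cycle, because a cycle near the boundary can then be pushed inwards by repeated translations along one of its edges.

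Define the conductance of an admissible cycle, and a measure on $\Xi_N$, by
\[
c_N(x,\gamma)=a_\gamma^{Nx}\,b_{N,\gamma}(x)\,e^{-N\max_iF(x_i)}\;,\qquad
\pi_N(x)=\rho^{Nx}e^{-NF(x)-G_N(x)}\;.
\]
The functions $b_{N,\gamma}$ and $G_N$ are deterministic and satisfy:

\smallskip\noindent{\bf (H4)} The functions $\log b_{N,\gamma}$ and $G_N$ are uniformly bounded, and $G_N$ converges locally uniformly in $\Xi$ to a continuous function $G$. There is a Lipschitz function $b>0$ on $\overline\Xi$ such that, for each $\gamma$, $b_{N,\gamma}(x_N)\to b(x)$ whenever $x_N$ converges to a critical point $x$ of $F$.

\smallskip Let $c_N(x,y)$ be the total conductance of the admissible cycles containing the oriented edge $(x,y)$. The walk $X_N(t)$ jumps from $x$ to $y$ at rate $c_N(x,y)/\pi_N(x)$. It is irreducible, and $\pi_N$, which we do not normalize, is stationary. Its law and expectation in a fixed environment are denoted by $\mb P_x$, $\mb E_x$. Conditions (H1)--(H4) are in force throughout, and $\oP$ stands for a sequence which vanishes in $\bb P$-probability.

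The walk of \cite{LS}, with potential $F+G_N/N$, is obtained with one cycle, $a_\gamma=\rho=1$ and $b=e^{-G}$ at the critical points. If a rough term $V^{Nx}/N$ is added to that potential, $V$ being a random variable, the rates of \cite{LS} correspond to $a_\gamma=\exp\{-L^{-1}\sum_{i<L}V^{z_i}\}$ and $\rho=e^{-V}$. In this case (H2) holds as soon as $\bb Ee^{|V|}<\infty$.

\smallskip\noindent{\bf The effective matrix.} A \emph{cocycle} is a family of integrable random variables $\chi(x)$, $x\in\bb Z^d$, such that $\chi(x+y)=\chi(x)+\chi(y)^x$. Its \emph{mean} is the vector $\eta$ for which $\bb E\chi(x)=\eta\cdot x$. It is called \emph{harmonic} if $\sum_yc(y,0)\chi(y)=0$; note that this refers to the time-reversed rates. Its \emph{energy} is
\[
\mc Q(\chi)=\frac12\,\bb E\sum_\gamma a_\gamma\sum_{i=1}^{|\gamma|}[\chi(z_i)-\chi(z_{i-1})]^2\;.
\]
We write $\dagger$ for transposition and $e_1,\dots,e_d$ for the canonical basis.

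\begin{proposition}\label{pA}
For each $\eta\in\bb R^d$ there is a unique harmonic cocycle $\chi_\eta$ with finite energy and mean $\eta$. With $\boldsymbol\chi=(\chi_{e_1},\dots,\chi_{e_d})^\dagger$, the matrix
\begin{equation}\label{A}
\bb A=\bb E\sum_\gamma a_\gamma\sum_{i=0}^{|\gamma|-1}(z_i-z_{i+1})\,\boldsymbol\chi(z_i)^\dagger
\end{equation}
is well defined, and $\xi\cdot\bb A\xi>0$ for all $\xi\ne0$.
\end{proposition}

For constant weights $\boldsymbol\chi(z)=z$, and we recover the matrix of \cite{LS}.

\smallskip\noindent{\bf The valleys.} Fix $H\in\bb R$ and a connected component $\Omega$ of $\{x\in\overline\Xi:F(x)\le H\}$. The connected components $W_i$ of $\{F<H\}$ contained in $\Omega$ are the \emph{wells}. There may be infinitely many. Let
\[
\Sigma=\{x\in\Omega:F(x)=H,\ \nabla F(x)=0\}\;.
\]
Choose a minimizer $m_i$ of $F$ on $W_i$, and call $H-F(m_i)$ the depth of the well. By (H1), $\Sigma$ and the points $m_i$ lie in $\Xi$. Fix closed balls $E_i\subset W_i\cap\Xi$ centered at $m_i$. Let $\mc E_N^i$ be any non-empty deterministic subset of $\Xi_N$ contained in a compact subset of $W_i$ independent of $N$, and set
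\[
\mc E_N(A)=\bigcup_{i\in A}\mc E^i_N\;,\qquad
\nu_N(i)=\bb E\rho\sum_{x\in W_i\cap\Xi_N}e^{-NF(x)-G_N(x)}\;.
\]

\smallskip\noindent{\bf Capacities and mean jump rates.} Let $T_{\mc B}$ be the entrance time of $\mc B\subset\Xi_N$. The capacity between disjoint sets is
\[
\cp_N(\mc B,\mc B')=\sum_{x\in\mc B}\sum_yc_N(x,y)\,\mb P_y[T_{\mc B'}<T_{\mc B}]\;.
\]
Given a finite set $S$ of at least two wells, and $i\neq j$ in $S$, let
\[
\omega_N(i,j)=\sum_{x\in\mc E_N^i}\sum_yc_N(x,y)\,\mb P_y[T_{\mc E_N^j}=T_{\mc E_N(S)}]\;.
\]
Thus $\omega_N(i,j)/\pi_N(\mc E^i_N)$ is the mean jump rate from $\mc E^i_N$ to $\mc E^j_N$ of the trace of $X_N$ on $\mc E_N(S)$.

The deterministic counterparts are defined through the form
\[
\mc A_N(f,g)=N^{d-2}\int_\Xi\nabla f\cdot\bb A\nabla g\;w\,dx\;,\qquad w=b\,e^{-NF}\;.
\]
For this and other forms we abbreviate $\mc A_N(f,f)$ to $\mc A_N(f)$. For $p\in\bb R^S$, let $u_p\in H^1(\Xi)$ be the unique function equal to $p_i$ on $E_i$, $i\in S$, such that $\mc A_N(u_p,g)=0$ for all $g$ vanishing on these balls. Write $u_i$ if $p$ is the indicator of $i$. Set
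\[
\overline\omega_N(i,j)=-\mc A_N(u_j,u_i)\;,\quad\overline\omega_N(i)=\mc A_N(u_i)\;,\quad\bcp_N(A,B)=\mc A_N(u_{\mb 1_A})\;,
\]
the last quantity being computed with $S=A\cup B$.

\begin{theorem}\label{t1}
For all disjoint, non-empty, finite sets of wells $A$, $B$,
\[
\cp_N(\mc E_N(A),\mc E_N(B))=[1+\oP]\,\bcp_N(A,B)\;.
\]
For every finite set of wells $S$ and all $i\ne j$ in $S$,
\[
\omega_N(i,j)=\overline\omega_N(i,j)+\oP\sqrt{\overline\omega_N(i)\,\overline\omega_N(j)}\;.
\]
\end{theorem}

\noindent{\bf The saddle points.} Let $\sigma\in\Sigma$ be an isolated critical point near which $F$ is $C^2$, and let $\bb H$ be the Hessian at $\sigma$. Call $\sigma$ a \emph{gate} if it belongs to the closure of at least two wells. A gate is of \emph{type I} if $\bb H$ has a negative eigenvalue. It is of \emph{type II} if $\bb H$ is non-negative with a one-dimensional kernel and $F$ is smooth near $\sigma$.

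For type I, let $\xi$ be a unit eigenvector of $\bb A^\dagger\bb H$ with a negative eigenvalue $-\mu_\sigma$; it exists by Lemma \ref{lnf}. For type II, let $\xi$ be a unit vector in the kernel. Write $x=\sigma+t\xi+y$, with $y$ in the hyperplane $\bb A(\xi^\perp)$, and normalize $dy$ so that $dx=dt\,dy$. Put
\begin{align*}
&P(t)=\tfrac12(\xi\cdot\bb H\xi)\,t^2\;,&&Q(y)=\max_tF(\sigma+t\xi+y)-H&&\text{(type I)}\;,\\
&P(t)=\min_yF(\sigma+t\xi+y)-H\;,&&Q(y)=\tfrac12\,y\cdot\bb Hy&&\text{(type II)}\;,
\end{align*}
and
\begin{equation}\label{om}
\omega^\sigma_N=N^{d-2}e^{-NH}\,\frac{b(\sigma)}{\xi\cdot\bb A^{-1}\xi}\;\frac{\int e^{-NQ(y)}\,dy}{\int e^{NP(t)}\,dt}\;\cdot
\end{equation}
Extrema and integrals are taken over small fixed neighborhoods of the origin. If $\det\bb H\ne0$, Laplace's method and the identity $\xi\cdot\bb H\xi=-\mu_\sigma\,\xi\cdot\bb A^{-1}\xi$ give
\begin{equation}\label{morse}
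\omega_N^\sigma=[1+o(1)]\,\kappa_N\,\frac{b(\sigma)\,\mu_\sigma}{\sqrt{-\det\bb H}}\;,\qquad\kappa_N=(2\pi N)^{\frac d2-1}e^{-NH}\;.
\end{equation}

\begin{theorem}\label{t2}
Assume that $\Omega$ contains finitely many wells, that each point of $\Sigma$ is an isolated critical point near which $F$ is $C^2$, and that all gates are of type I or II. Then each gate $\sigma$ is adjacent to exactly two wells $i_\sigma$, $j_\sigma$. Let
\[
\mc C_N(p,q)=\sum_\sigma\omega_N^\sigma\,(p_{i_\sigma}-p_{j_\sigma})(q_{i_\sigma}-q_{j_\sigma})\;.
\]
If $p,q\in\{0,1\}^S$ are non-constant, and $\hat p$, $\hat q$ are their extensions to all wells which minimize $\mc C_N$, then
\[
\mc A_N(u_p,u_q)=\mc C_N(\hat p,\hat q)+o(1)\sqrt{\mc C_N(\hat p)\,\mc C_N(\hat q)}\;.
\]
In particular, $\bcp_N(A,B)$ is asymptotic to the effective conductance between $A$ and $B$ in the network with conductances $\omega^\sigma_N$.
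\end{theorem}

\noindent{\bf Metastability.} We return to a general $C^1$ potential. Fix $\theta>0$, let $S$ be the finite set of wells of depth at least $\theta$, and assume that $|S|\ge2$. Fix $0<\epsilon<\theta$ and take $\mc E_N^i=\{x\in W_i\cap\Xi_N:F(x)\le H-\epsilon\}$. Let $Y_N(t)\in S$ be the index of the set occupied at time $t$ by the trace of $X_N$ on $\mc E_N(S)$. A convergence is said to hold in probability if every subsequence has a further subsequence along which it holds for almost every environment.

\begin{theorem}\label{t3}
Let $\beta_N=e^{N\theta+o(N)}$. Assume that, for all $i\ne j$ in $S$,
\begin{equation}\label{rates}
\frac{\beta_N\,\overline\omega_N(i,j)}{\nu_N(i)}\to r(i,j)\;,\qquad
\frac{\beta_N\sqrt{\overline\omega_N(i)\,\overline\omega_N(j)}}{\nu_N(i)}=O(1)\;.
\end{equation}
Let $k\in S$ and $x_N\in\mc E_N^k$. Then, in probability,
\begin{enumerate}
\item[(a)] the law of $Y_N(\beta_Nt)$ under $\mb P_{x_N}$ converges in the Skorohod topology to that of the Markov chain with rates $r(i,j)$ started at $k$;
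\item[(b)] $\mb E_{x_N}\int_0^T\mb 1\{X_N(\beta_Nt)\notin\mc E_N(S)\}\,dt\to0$ for every $T>0$.
\end{enumerate}
\end{theorem}

If $F$ is a $C^2$ Morse function, \eqref{rates} holds with $\beta_N=2\pi Ne^{N\theta}$, by Theorem \ref{t2}, \eqref{morse} and Laplace's method. By \cite[Theorem 5.1]{Lan}, (a) and (b) imply convergence in the soft topology, which is the formulation used in \cite[Theorem 2.2]{LS}.

\smallskip\noindent{\bf Eyring-Kramers formula.} With $S$ as above, let $i$ be a well of depth exactly $\theta$. Let $\mc M_N$ be the set of points $[x]$, where $x$ ranges over the local minimizers of $F$ outside $W_i$ such that $F(x)\le F(m_i)$.

\begin{theorem}\label{t4}
We have
\[
\mb E_{[m_i]}[T_{\mc M_N}]=[1+\oP]\,\frac{\nu_N(i)}{\overline\omega_N(i)}\;\cdot
\]
\end{theorem}

For a Morse double well with minima $m_1$, $m_2$, $F(m_1)\ge F(m_2)$, and a single gate $\sigma$, this reads
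\[
\mb E_{[m_1]}[T_{[m_2]}]=[1+\oP]\,\frac{2\pi N\,\bb E\rho}{\mu_\sigma}\,\frac{e^{-G(m_1)}}{b(\sigma)}
\sqrt{\frac{-\det\mathrm{Hess}\,F(\sigma)}{\det\mathrm{Hess}\,F(m_1)}}\;e^{N\theta}\;,
\]
where $\theta=F(\sigma)-F(m_1)$ and $-\mu_\sigma$ is the negative eigenvalue of $\bb A\,\mathrm{Hess}\,F(\sigma)$, with $\bb A$ given by \eqref{A}.

\smallskip\noindent{\bf Almost sure convergence, optimality and remarks.}

\begin{theorem}\label{t5}
Assume that $\Gamma$ is finite, that the variables $a_\gamma$, $\rho$ are bounded away from $0$ and $\infty$, that the field $(a^x,\rho^x)_x$ has a finite range of dependence, and that $\nabla F$ is locally H\"older continuous in $\Xi$. Then the convergences in Theorems \ref{t1}, \ref{t3} and \ref{t4} hold almost surely.
\end{theorem}

In the next statement there are two wells, $\cp_N$ is the capacity between them, and $F$ is a smooth Morse function except in (e). In each of (a), (b), (c) and (e) only the indicated hypothesis is weakened.

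\begin{proposition}\label{pex}
There are examples in which
\begin{enumerate}
\item[(a)] $\bb Ea_\gamma^{-s}<\infty$ for all $0<s<1$, $\gamma\in\Gamma_*$, and $\cp_N/\kappa_N\to0$ in probability;
\item[(b)] $\Gamma$ is finite, $\bb Ea_\gamma^s<\infty$ for all $0<s<1$, and $\cp_N/\kappa_N\to\infty$ in probability;
\item[(c)] $\bb E\sum_\gamma|\gamma|^sa_\gamma<\infty$ for all $s<3$, and $\cp_N/\kappa_N\to\infty$ in probability;
\item[(d)] {\rm (H1)--(H4)} hold and, almost surely, $\cp_N/\bcp_N$ does not converge to $1$;
\item[(e)] the weights are constant, $F$ is Lipschitz, and $\lim\cp_N/\bcp_N\ne1$.
\end{enumerate}
\end{proposition}

\begin{remark}\rm
Two questions are left open. If the Hessian at a gate is non-negative with a kernel of dimension at least two, or if the critical points are not isolated, Theorems \ref{t1} and \ref{t4} apply, but we do not evaluate their right hand sides. If the $\overline\omega_N(i)$ have different orders, the second condition in \eqref{rates} may fail. We then obtain the mean exit time from each well, but not always the law of the next well visited.
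\end{remark}

\section{Dirichlet forms and a priori estimates}

Below, $C$ and $c$ are positive constants independent of $N$, and $N$ is large. A sequence is \emph{negligible} if its absolute value is bounded by $e^{-N(H+c)}$ for some $c>0$. We write $\mc A_N(f;K)$ for the part of the integral $\mc A_N(f)$ carried by $K$.

By (H2) and the Borel-Cantelli lemma, almost surely, for large $N$,
\begin{equation}\label{poly}
\pi_N(x)+\sum_yc_N(x,y)\le N^Ce^{-NF(x)}\;,\qquad c_N(x,\gamma)\ge N^{-C}e^{-NF(x)}
\end{equation}
for all $x\in\Xi_N$ and all admissible cycles of $\Gamma_*$. The bounds on the discrete model in this section are understood on this event.

\smallskip\noindent{\bf Dirichlet form.} Let $\mc D_N(f,g)=\sum_{x,y}c_N(x,y)g(x)[f(x)-f(y)]$. Summing by parts along each admissible cycle,
\begin{equation}\label{D}
\begin{aligned}
\mc D_N(f,g)&=\sum_{x,\gamma}c_N(x,\gamma)\sum_{i=1}^{|\gamma|}[f(x_i)-f(x_0)]\,[g(x_i)-g(x_{i-1})]\;,\\
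\mc D_N(g)&=\frac12\sum_{x,\gamma}c_N(x,\gamma)\sum_{i=1}^{|\gamma|}[g(x_i)-g(x_{i-1})]^2\;.
\end{aligned}
\end{equation}
Fix a finite set $S$ of wells. For $p\in\bb R^S$, let $h_p$, $h_p^*$ be the functions equal to $p_i$ on $\mc E_N^i$ and harmonic elsewhere for the walk and for its time reversal, respectively. If $f$ and $g$ take the values $p$ and $q$ on these sets, then
\begin{equation}\label{dual}
\mc D_N(h_p,g)=\mc D_N(h_p,h_q)=\mc D_N(f,h^*_q)\;.
\end{equation}
In particular $\mc D_N(h_q^*)=\mc D_N(h_q)$ and $\omega_N(i,j)=-\mc D_N(h_j,h_i)$, and a capacity is the Dirichlet form of the corresponding equilibrium potential.

We use two more standard facts. The capacity is symmetric and monotone in both arguments \cite{GL}. By \cite[Proposition A.2]{BL}, the mean time $\mc G_{\mc B}(x,y)$ spent at $y\notin\mc B$ before $T_{\mc B}$, starting from $x\notin\mc B$, satisfies
\begin{equation}\label{green}
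\mc G_{\mc B}(x,y)=\frac{\pi_N(y)\,h^*_{x,\mc B}(y)}{\cp_N(x,\mc B)}\;\le\;\mc G_{\mc B}(y,y)=\frac{\pi_N(y)}{\cp_N(y,\mc B)}\;,
\end{equation}
where $h^*_{x,\mc B}(y)$ is the probability that the reversed walk started at $y$ visits $x$ before $\mc B$.

\smallskip\noindent{\bf Discretization.} Let $E_N^i$ be the set of points of $\Xi_N$ within distance $\sqrt d/N$ of $E_i$, $i\in S$. For a function $f$ on $\Xi$, let $\Pi f(x)$ be its average over $E_i\cap B(x,2\sqrt d/N)$ if $x\in E^i_N$, and over $\Xi\cap B(x,1/N)$ at the other points of $\Xi_N$. The weight $w$ varies by a bounded factor over distances $O(1/N)$. Hence, by the Poincar\'e inequality,
\begin{equation}\label{poinc}
w(x)\,[\Pi f(x)-\Pi f(y)]^2\le C\mc A_N(f;B(x,C/N))
\end{equation}
for every edge $(x,y)$. For a function $g$ on $\Xi_N$, let $Ig$ be the multilinear interpolation of $x\mapsto g([x])$, $x\in N^{-1}\bb Z^d$. If $f=p_i$ on $E_i$, then $\Pi f=p_i$ on $E_N^i$. If $g=p_i$ on $E^i_N$, then $Ig=p_i$ on $E_i$.

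\begin{lemma}\label{lch}
Let $K\subset\overline\Xi$ be a connected set on which $F\le h$, and let $K'$ be its $(C/N)$-neighborhood. For $x,y\in K$,
\begin{gather*}
\{g([x])-g([y])\}^2\le N^Ce^{Nh}\mc D_N(g)\;,\\
\int_{\Xi\cap B(x,1/N)}\{f-\Pi f([y])\}^2\le N^Ce^{Nh}\mc A_N(f;K')\;.
\end{gather*}
\end{lemma}

\begin{proof}
Join $x$ to $y$ by a finite sequence in $K$ with steps shorter than $1/N$. By (H3), and after erasing loops, $[x]$ is joined to $[y]$ by a path of at most $CN^d$ edges of $\Gamma_*$ which stays within $C/N$ of $K$. Apply the Schwarz inequality along this path, with \eqref{poly} or \eqref{poinc}. For the second bound, add the Poincar\'e inequality around $x$.
\end{proof}

An edge leaving $W_i$ lies at height at least $H-C/N$. By monotonicity and \eqref{poly}, the capacity between a subset of $W_i$ and a subset of its complement is therefore at most $N^Ce^{-NH}$. The function $\vartheta_i=\min\{1,N(H-F)\}\mb 1_{W_i}$ satisfies $\mc A_N(\vartheta_i)\le N^Ce^{-NH}$, and $\mc A_N(u_i)=\mc A_N(u_i,\vartheta_i)$, so that $\mc A_N(u_i)\le C\mc A_N(\vartheta_i)$. Together with Lemma \ref{lch} for $K=\Omega$, this gives
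\begin{equation}\label{rough}
N^{-C}e^{-NH}\;\le\;\mc D_N(h_p)\,,\ \mc A_N(u_p)\;\le\;N^Ce^{-NH}
\end{equation}
for non-constant $p\in\{0,1\}^S$. The upper bounds hold for all $p\in[0,1]^S$.

A compact subset $K$ of a well is contained in a compact connected one, on which $F\le H-c$. Thus, by Lemma \ref{lch},
\begin{equation}\label{flat}
\mc D_N(g)\le N^Ce^{-NH}\quad\text{implies}\quad\osc_{K\cap\Xi_N}g\le e^{-cN}\;.
\end{equation}

\begin{lemma}\label{lterm}
For $p,q\in[0,1]^S$, a different choice of the sets $\mc E_N^i$ changes $\mc D_N(h_p,h_q)$ by a negligible amount.
\end{lemma}

\begin{proof}
By comparing both choices with their union, we may assume that the second family, marked by a prime, contains the first. By \eqref{dual},
\[
\mc D_N(h_p,h_i)-\mc D_N(h'_p,h'_i)=\mc D_N(h_p-h_p',h_i'^*)=\sum_x(h_p-h'_p)(x)\,\mf q(x)\;,
\]
where $\mf q(x)=\sum_yc_N(y,x)[h_i'^*(x)-h_i'^*(y)]$. This function is carried by the primed sets. It is non-negative on the $i$-th one and non-positive on the others, so that $\sum_x|\mf q(x)|=2\mc D_N(h'_i)$. Conclude by \eqref{rough} and \eqref{flat}.
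\end{proof}

\begin{lemma}\label{lmass}
For every well, $\pi_N(W_i)=[1+\oP]\,\nu_N(i)$.
\end{lemma}

\begin{proof}
Let $\lambda_N$ be the probability on $W_i\cap\Xi_N$ proportional to $e^{-NF-G_N}$. It concentrates near the minimizers of $F$ in $W_i$, where $\nabla F=0$. Hence $\sum_x|\lambda_N(x+z/N)-\lambda_N(x)|\to0$ for each $z\in\bb Z^d$. In the sum $\sum_x\lambda_N(x)\rho^{Nx}$ we may therefore replace $\rho$ by its average over a fixed box, with an error vanishing in $L^1(\bb P)$. For a large box this average is close to $\bb E\rho$ in $L^1(\bb P)$, by the ergodic theorem.
\end{proof}

Finally, let $D_\delta$ be the component of $\{F<H+\delta\}$ which contains $\Omega$. As $\delta\downarrow0$, the compact connected sets $\overline D_\delta$ decrease to a connected subset of $\{F\le H\}$, which must be $\Omega$.

\smallskip\noindent{\bf Outline of the proof.} By \eqref{dual}, it is enough to find a function $f$ with boundary values $p$ such that $\mc D_N(f,g)$ is close to $\mc A_N(u_p,Ig)$ for every $g$. Only the energy of $h^*_q$ is then used. This is why no regularity theory for the walk and no sector condition are needed. Section \ref{sec4} shows that the energy of $u_p$ is concentrated near $\Sigma$, where $w$ varies slowly on the lattice scale. Section \ref{sec5} provides the correctors, and $f$ is constructed in Section \ref{sec6}. Sections \ref{sec7} to \ref{sec9} prove the remaining theorems, and the appendix contains the examples.

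\section{The equilibrium potential away from the critical set}\label{sec4}

This section is deterministic. Let $u=u_p$ with $p\in[0,1]^S$, so that $0\le u\le1$. All bounds are uniform in $p$. Let $g$ be $u-k$, $(u-k)_+$ or $(u-k)_-$ for a constant $k$, and let $\psi$ be a Lipschitz function such that $\psi g$ vanishes on the balls $E_i$. Testing the equation with $\psi^2g$ gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\int w\,\psi^2|\nabla g|^2\le C\int w\,|\nabla\psi|^2g^2\;.
\end{equation}

Say that $B=\Xi\cap B(x_0,r)$ has \emph{slope} $\lambda>0$ if it does not meet the balls $E_i$ and there are a unit vector $e$ and a point $y$ such that
\begin{itemize}
\item $e\cdot\nabla F\le-\lambda$ on $B$, and $e\cdot n\le0$ almost everywhere on $\partial\Xi\cap B(x_0,r)$;
\item for each $x\in B$, the segment from $x$ to $y$ lies in $\Xi$, and $F$ decreases along it.
\end{itemize}
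This holds with $\lambda=|\nabla F(x_0)|/2>0$ whenever
\begin{equation}\label{slope}
B(x_0,5r)\subset\Xi\setminus\textstyle\bigcup_iE_i\quad\text{and}\quad|\nabla F-\nabla F(x_0)|\le\lambda\ \text{ on }B(x_0,5r)\;.
\end{equation}
Indeed, take $e$ opposite to $\nabla F(x_0)$ and $y=x_0+4re$. Small balls centered on $\partial\Xi$ also have a positive slope: take $e$ from (H1) and $y=x_0+Re$, with $R$ small and $r/R$ small.

\begin{lemma}\label{lag}
If $B=\Xi\cap B(x_0,r)$ has slope $\lambda$, with $N\lambda\ge C$ and $N\lambda r\ge1$, then
$\mc A_N(u;B(x_0,r/2))\le N^Ce^{-NH-cN\lambda r}$.
\end{lemma}

\begin{proof}
Let $g=u-\Pi u([y])$. Cover $B$ by $O(N^d)$ balls of radius $1/N$ centered in $B$, and apply Lemma \ref{lch} to the segments joining the centers to $y$. By \eqref{rough}, $\int_Bwg^2\le N^Ce^{-NH}$.

If $f$ vanishes outside $B$, then $\int_\Xi e\cdot\nabla(wf^2)\le0$. Since $e\cdot\nabla w\ge N\lambda w/2$ on $B$, it follows that $N^2\lambda^2\int wf^2\le16\int w|\nabla f|^2$. Take $f=\psi g$, where
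\[
\psi(x)=\exp\{sN\lambda(r-|x-x_0|)_+\}-1\;.
\]
By \eqref{cacc},
\[
N^2\lambda^2\int w\psi^2g^2\le C\int w|\nabla\psi|^2g^2\le Cs^2N^2\lambda^2\int_Bw(\psi^2+1)g^2\;.
\]
For a small constant $s$, this gives $\int w\psi^2g^2\le\int_Bwg^2$. Using \eqref{cacc} again, $\int w\psi^2|\nabla u|^2\le N^Ce^{-NH}$. It remains to bound $\psi$ from below on $B(x_0,r/2)$.
\end{proof}

\begin{proposition}\label{pconc}
For every neighborhood $O$ of $\Sigma$, $\mc A_N(u;\Xi\setminus O)$ is negligible.
\end{proposition}

\begin{proof}
By compactness, it suffices to show that each $x_0\in\overline\Xi\setminus\Sigma$ has a neighborhood of negligible energy. If $x_0\in\Omega$ and $F(x_0)=H$, this follows from Lemma \ref{lag}.

If $x_0\notin\Omega$, choose $\delta$ with $x_0\notin\overline D_\delta$. Apply \eqref{cacc} with $g=u$, and with $\psi$ equal to $(2(F-H)/\delta-1)_+$ on $D_\delta$ and to $1$ elsewhere. The gradient of $\psi$ is carried by $\{F\ge H+\delta/2\}$, which proves the claim.

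Suppose finally that $F(x_0)=H-\delta<H$. Let $B$ be a connected Lipschitz neighborhood of $x_0$ in $\overline\Xi$ on which $|F-F(x_0)|\le\delta'$, and which meets a ball $E_i$ only if $x_0\in E_i$. Let $k=p_i$ in that case, and let $k$ be the average of $u$ on $B$ otherwise. By the Sobolev-Poincar\'e inequality, for some $\ell>2$ depending only on $d$,
\[
\|u-k\|^2_{L^\ell(B)}\le N^Ce^{-N(\delta-\delta')}\;.
\]
Let $T$ be the truncation at the levels $\pm s$, where $s=e^{-N\delta/4}$. Then
\[
\mc A_N(u;\{|u-k|\le s\})=\mc A_N(u,T(u-k))=\sum_iT(p_i-k)\,\mc A_N(u,\vartheta_i)\le sN^Ce^{-NH}\;.
\]
By \eqref{cacc}, the energy of the set $\{|u-k|>s\}$ in a smaller neighborhood of $x_0$ is at most
\[
N^Cs^{2-\ell}\int_Bw\,|u-k|^\ell\le N^C\exp\Big\{-NH-N\frac{(\ell-2)\delta}4+N\Big(1+\frac\ell2\Big)\delta'\Big\}\;.
\]
This is negligible if $\delta'$ is small.
\end{proof}

\section{Stationary flows}\label{sec5}

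Consider the multigraph on $\bb Z^d$ which has one edge $(x,\gamma,i)$, from $x+z_{i-1}$ to $x+z_i$, for each $x\in\bb Z^d$, $\gamma\in\Gamma$ and $1\le i\le|\gamma|$. A \emph{stationary flow} is a family of random variables $j=(j_{\gamma,i})$, whose value on the edge $(x,\gamma,i)$ is $j^x_{\gamma,i}$. Let $\mf F$ be the Hilbert space of those for which
\[
\|j\|^2=\bb E\sum_{\gamma,i}\frac{j_{\gamma,i}^2}{a_\gamma}<\infty\;,
\]
with $0/0=0$. Its dual consists of the families $\psi$ with $\bb E\sum a_\gamma\psi_{\gamma,i}^2<\infty$, acting by $\langle j,\psi\rangle=\bb E\sum j_{\gamma,i}\psi_{\gamma,i}$. A cocycle of finite energy defines the element $(\nabla\chi)_{\gamma,i}=\chi(z_i)-\chi(z_{i-1})$ of the dual.

Three kinds of flows are needed.
\begin{itemize}
\item \emph{Constant flows.} Fix a linear map $q\mapsto\overline q$ from $\bb R^d$ to the deterministic flows carried by $\Gamma_*$, such that $\sum_{\gamma,i}\overline q_{\gamma,i}(z_i-z_{i-1})=q$.
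\item \emph{Circulations.} Given a closed path in the multigraph, whose edges may be crossed in either direction, and a bounded random variable $\varphi$, send $\varphi^y$ units of flow around the translate of the path by $y$, for every $y\in\bb Z^d$. We only keep the circulations of finite norm.
\item \emph{Flows of functions.} For $\xi\in\bb R^d$ and a bounded random variable $\phi$, let $\chi_{\xi,\phi}(x)=\xi\cdot x+\phi^x-\phi$ and $J(\xi,\phi)_{\gamma,i}=a_\gamma\,\chi_{\xi,\phi}(z_i)$.
\end{itemize}
By (H2), $\overline q$ and $J(\xi,\phi)$ belong to $\mf F$. Let $\mf N$ be the closed subspace generated by the circulations and the flows $J(0,\phi)$.

Let $\chi$ be a cocycle of finite energy and mean $\eta$. By stationarity, $\nabla\chi$ annihilates the circulations, and
\begin{equation}\label{pair}
\langle\overline q,\nabla\chi\rangle=q\cdot\eta\;,\qquad
\langle J(0,\phi),\nabla\chi\rangle=-\bb E\Big[\phi\sum_yc(y,0)\chi(y)\Big]\;.
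\end{equation}
Moreover, as in \eqref{D},
\begin{equation}\label{pair2}
\langle J(\xi,\phi),\nabla\chi_{\xi,\phi}\rangle=\mc Q(\chi_{\xi,\phi})\;.
\end{equation}

\begin{lemma}\label{lann}
The annihilator of $\mf N$ is the set of gradients of harmonic cocycles of finite energy.
\end{lemma}

\begin{proof}
One inclusion has just been observed. Let $\psi$ annihilate $\mf N$. Given a closed path, choose $\varphi$ supported on the event that all weights along it exceed $1/n$. Letting $\varphi$ and $n$ vary, we see that the signed sum of $\psi$ vanishes along every closed path of edges of positive weight. The edges of $\Gamma_*$ connect $\bb Z^d$, and on them $\psi$ is integrable, since $\bb E[1/a_\gamma]<\infty$. Hence $\psi=\nabla\chi$ for a cocycle $\chi$, which is harmonic by \eqref{pair}.
\end{proof}

The next lemma takes the place of the sector condition. Its proof adapts to cycles a truncation argument known for diffusions with a square integrable stream matrix, see \cite{Feh} and compare \cite{Oel,KT}.

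\begin{lemma}\label{lliou}
A harmonic cocycle of finite energy and mean zero vanishes.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\chi(ne_k)/n$ converges in $L^1$. The limit is invariant under all shifts, because $\chi(ne_k)^y-\chi(ne_k)=\chi(y)^{ne_k}-\chi(y)$ is bounded in $L^1$. It is therefore zero, and
\begin{equation}\label{subl}
\max_{|x|\le n}\bb E|\chi(x)|=o(n)\;.
\end{equation}

Fix $\delta>0$. Let $T$ be the truncation at the levels $\pm\delta n$, and let $\zeta(x)=(1-|x|/n)_+$. Write here $x_i=x+z_i$. Multiplying the equation for $\chi$ by $\zeta\,T(\chi)$ and summing over $\bb Z^d$,
\[
\sum_{x,\gamma}a^x_\gamma\sum_i\zeta(x_i)\,T(\chi(x_i))\,[\chi(x_i)-\chi(x_{i-1})]=0\;.
\]
Replace $\zeta(x_i)$ by its minimum over the cycle. The difference is at most $C|\gamma|n^{-1}\mb 1\{|x_i|<n\}$. The $L^1$ norm of the error is thus bounded by
\[
C\delta n^d\,\bb E\sum_{\gamma,i}|\gamma|\,a_\gamma\,|(\nabla\chi)_{\gamma,i}|\le C\delta n^d\Big(\mc Q(\chi)\,\bb E\sum_\gamma|\gamma|^3a_\gamma\Big)^{1/2}\le C\delta n^d\;.
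\]
After the replacement every cycle gives a non-negative contribution. Indeed, $T=\Phi'$ for a convex function $\Phi$, and $T(s)(s-t)\ge\Phi(s)-\Phi(t)$. If no truncation occurs on the cycle, then $\sum_iT(\chi(x_i))[\chi(x_i)-\chi(x_{i-1})]$ is half the sum of the squared increments.

Keep one $\gamma$ and the points $|x|\le n/2$. By \eqref{subl}, the probability of a truncation on $x+\gamma$ vanishes uniformly in these $x$. Dividing by $n^d$ and letting $n\to\infty$, we get $\bb E[a_\gamma\sum_i(\nabla\chi)_{\gamma,i}^2]\le C\delta$. As $\delta$ is arbitrary, $\nabla\chi=0$ on $\Gamma_*$, and $\chi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
By the two lemmata and \eqref{pair}, the sum of $\mf N$ and of the constant flows is dense in $\mf F$. It is also closed, the second summand being finite-dimensional.

We claim that the sum is direct. Suppose that $J(0,\phi_n)+k_n\to\overline q$, where $k_n$ is a finite sum of circulations. Pairing with $\nabla\chi_{0,\phi_n}$ gives $\mc Q(\chi_{0,\phi_n})=o(1)\,\mc Q(\chi_{0,\phi_n})^{1/2}$, so that this energy vanishes in the limit. Pairing with $\nabla\chi_{q,0}$ and summing by parts along each cycle,
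\[
|q|^2=\lim_n\bb E\sum_\gamma a_\gamma\sum_{i<|\gamma|}(q\cdot z_i)\,(\phi_n^{z_i}-\phi_n^{z_{i+1}})\le C|q|\lim_n\mc Q(\chi_{0,\phi_n})^{1/2}=0\;.
\]

Consequently, for each $\eta$ there is a unique continuous functional which vanishes on $\mf N$ and maps $\overline q$ to $q\cdot\eta$. By Lemma \ref{lann}, this proves the existence and uniqueness of $\chi_\eta$. Define $\bb A$ by
\begin{equation}\label{defA}
J(\xi,0)-\overline{\bb A^\dagger\xi}\in\mf N\;,\qquad\xi\in\bb R^d\;.
\end{equation}
Then $\xi\cdot\bb A\eta=\langle J(\xi,0),\nabla\chi_\eta\rangle$, which is \eqref{A} after a summation by parts.

Finally, by \eqref{defA} there are $\phi_n$ and $k_n$ with $J(\xi,\phi_n)+k_n\to\overline{\bb A^\dagger\xi}$. Let $\mc Q_n=\mc Q(\chi_{\xi,\phi_n})$. By \eqref{pair} and \eqref{pair2}, $\mc Q_n=\xi\cdot\bb A\xi+o(1)\mc Q_n^{1/2}$, so that $\mc Q_n\to\xi\cdot\bb A\xi$. By the Schwarz inequality, $[\xi\cdot(z_i-z_{i-1})]^2\le2\,\bb E[1/a_\gamma]\,\mc Q_n$ for each step of $\Gamma_*$. Hence $\xi\cdot\bb A\xi\ge c|\xi|^2$.
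\end{proof}

By \eqref{defA}, for every $\varepsilon>0$ and $1\le k\le d$ there are a bounded random variable $\phi_k$, a finite sum of circulations $K_k$, and a flow $R_k$ such that
\begin{equation}\label{dec}
J(e_k,\phi_k)=\overline{\bb A^\dagger e_k}+K_k+R_k\;,\qquad\|R_k\|\le\varepsilon\;.
\end{equation}

\section{Computation of capacities}\label{sec6}

Fix a non-constant $p\in\{0,1\}^S$ and let $u=u_p$.

\begin{proposition}\label{pkey}
There is a constant $C$ with the following property. For every $\varepsilon>0$ there are random functions $f_N:\Xi_N\to\bb R$, equal to $p_i$ on $E^i_N$, and random variables $\mc R_N$, such that
\[
|\mc D_N(f_N,g)-\mc A_N(u,Ig)|\le\mc R_N\,\mc D_N(g)^{1/2}\quad\text{for all }g:\Xi_N\to\bb R\;,
\]
and $\limsup_N\bb E[\mc R_N^2]/\mc A_N(u)\le C\varepsilon^2$.
\end{proposition}

\begin{proof}
Let $v=N^{-1}\Pi\nabla u$ outside the sets $E^i_N$, and $v=0$ on them. With $\phi_k$ given by \eqref{dec}, set
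\[
f(x)=f_N(x)=\Pi u(x)+\sum_{k=1}^d\phi_k^{Nx}\,v_k(x)\;.
\]
Let $\mf m(x)=\mc A_N(u;B(x,C/N))$. Then $w|v|^2\le C\mf m$ and $\sum_x\mf m(x)\le C\mc A_N(u)$. Choose a finite set $\Gamma_0\supset\Gamma_*$ which carries the closed paths entering the $K_k$, and such that
\[
\big(1+\max_k\|\phi_k\|^2_\infty\big)\,\bb E\sum_{\gamma\notin\Gamma_0}|\gamma|^3a_\gamma\le\varepsilon^2\;.
\]
Constants depending on these choices are denoted by $C_\varepsilon$.

Let $\delta>0$ be small, depending on $\varepsilon$. Choose an open neighborhood $O$ of $\Sigma$, with closure in $\Xi\setminus\bigcup_iE_i$, on which $|\nabla F|\le\delta$ and, for large $N$, $|b_{N,\gamma}-b|\le\delta$, $\gamma\in\Gamma_0$. For $x\in O$ and $\gamma\in\Gamma_0$,
\begin{equation}\label{cw}
|c_N(x,\gamma)-a_\gamma^{Nx}w(x)|\le C_\varepsilon\,\delta\,a_\gamma^{Nx}w(x)\le\tfrac12\,a_\gamma^{Nx}w(x)\;.
\end{equation}

Define the \emph{cost} of a random linear functional $\ell$ as $\bb E\sup_g\ell(g)^2/\mc D_N(g)$. We split $\mc D_N(f,g)-\mc A_N(u,Ig)$ into a fixed number of functionals and estimate their costs by two rules.
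\begin{itemize}
\item[(i)] By the Schwarz inequality, the functional $\sum_{x,\gamma,i}r(x,\gamma,i)[g(x_i)-g(x_{i-1})]$ costs at most $2\,\bb E\sum r(x,\gamma,i)^2/c_N(x,\gamma)$.
\item[(ii)] Let $\osc_xg$ be the oscillation of $g$ on $\Xi_N\cap B(x,C_\varepsilon/N)$. If $|\ell(g)|\le\sum_x\beta(x)\osc_xg$ with $\beta$ deterministic, then $\ell$ costs at most $C_\varepsilon\sum_x\beta(x)^2/w(x)$. Indeed, by (H3), $\osc_xg$ is bounded by the sum of the absolute increments of $g$ over nearby edges of $\Gamma_*$, and $\bb E[1/a_\gamma]<\infty$ on these edges.
\end{itemize}

\smallskip\noindent\emph{Step 1. Long cycles.} We have $c_N(x,\gamma)\le Ca^{Nx}_\gamma w(x_l)$ for every vertex $x_l$ of the cycle. By \eqref{poinc} and the Schwarz inequality along the cycle,
\[
c_N(x,\gamma)\sum_i[f(x_i)-f(x_0)]^2\le C\big(1+\max_k\|\phi_k\|_\infty^2\big)\,a_\gamma^{Nx}\,|\gamma|^2\sum_l\mf m(x_l)\;.
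\]
By (i), the terms of \eqref{D} with $\gamma\notin\Gamma_0$ cost at most $C\varepsilon^2\mc A_N(u)$.

\smallskip\noindent\emph{Step 2. The complement of $O$.} By the same bound and Proposition \ref{pconc}, the terms with $\gamma\in\Gamma_0$ and $x\notin O$ have negligible cost. So does the part of $\mc A_N(u,Ig)$ outside the cubes $\square_x=x+[0,1/N)^d$, $x\in O$, by (ii) with $\beta=C\sqrt{w\mf m}$.

\smallskip\noindent\emph{Step 3. Freezing the gradient.} Near $\overline O$ the function $u$ solves
\begin{equation}\label{pde}
\operatorname{div}(\bb A^\dagger\nabla u)=-\nabla\log w\cdot\bb A^\dagger\nabla u\;,
\end{equation}
and $|\nabla\log w|\le CN\delta$. On a ball $B$ of radius $1/(N\delta)$ which meets $O$, the weight $w$ varies by a bounded factor, and the interior $H^2$ estimate \cite[Theorem 8.8]{GT} gives $\int_B|\nabla^2u|^2\le CN^2\delta^2\int_{2B}|\nabla u|^2$. Hence the function
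\[
\alpha(x)=w(x)\,N^d\int_{B(x,C_\varepsilon/N)}\big(N^{-2}|\nabla^2u|+\delta N^{-1}|\nabla u|\big)
\]
satisfies
\begin{equation}\label{alpha}
\sum_{x\in O}\alpha(x)^2/w(x)\le C_\varepsilon\,\delta^2\mc A_N(u)\;.
\end{equation}
Let $\mb q=wv$. For $x\in O$, and for $z$ in a bounded set which may depend on $\varepsilon$, the Poincar\'e inequality in $L^1$ bounds each of the following quantities by $C_\varepsilon\alpha(x)$:
\begin{gather*}
w(x)\,|\Pi u(x+z/N)-\Pi u(x)-z\cdot v(x)|\;,\qquad w(x)\,|v(x+z/N)-v(x)|\;,\\
\delta\,|\mb q(x)|\;,\qquad|\mb q(x+z/N)-\mb q(x)|\;,\qquad N^d\int_{\square_x}|N^{-1}w\nabla u-\mb q(x)|\;.
\end{gather*}
Together with \eqref{cw}, this shows that, for $x\in O$ and $\gamma\in\Gamma_0$,
\begin{gather*}
\Big|c_N(x,\gamma)[f(x_i)-f(x_0)]-\sum_k\mb q_k(x)\,J(e_k,\phi_k)^{Nx}_{\gamma,i}\Big|\le C_\varepsilon\,a_\gamma^{Nx}\alpha(x)\;,\\
\Big|N^{d-2}\int_{\square_x}w\,\nabla u\cdot\bb A\nabla Ig-\bb A^\dagger\mb q(x)\cdot N^{d-1}\int_{\square_x}\nabla Ig\Big|\le C_\varepsilon\,\alpha(x)\osc_xg\;.
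\end{gather*}
By (i), (ii) and \eqref{alpha}, these two errors cost at most $C_\varepsilon\delta^2\mc A_N(u)$.

\smallskip\noindent\emph{Step 4. The main term.} What remains is
\begin{multline*}
\sum_{x\in O}\sum_k\mb q_k(x)\Big\{\sum_{\gamma\in\Gamma_0}\sum_iJ(e_k,\phi_k)^{Nx}_{\gamma,i}\,[g(x_i)-g(x_{i-1})]\\
-\bb A^\dagger e_k\cdot N^{d-1}\int_{\square_x}\nabla Ig\Big\}\;.
\end{multline*}
Insert \eqref{dec}. By (i) and \eqref{cw}, the cost of the terms containing $R_k$ is at most the expectation of
\begin{equation}\label{rand}
C\sum_{x\in O}\mf m(x)\,Z^{Nx}\;,\qquad Z=\sum_{k,\gamma,i}(R_k)^2_{\gamma,i}/a_\gamma\;,
\end{equation}
hence at most $C\varepsilon^2\mc A_N(u)$.

Group the terms containing $K_k$ according to the translated closed paths. The signed increments of $g$ along such a path add up to zero, so a constant may be subtracted from $\mb q_k$ along it. As the coefficients are bounded, a path located near $x$ contributes at most $C_\varepsilon\alpha(x)\osc_xg$.

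The constant flow and the integral leave, inside the braces, a deterministic, translation invariant difference operator of finite range applied to $g$. It vanishes on affine functions, by the definition of the constant flows. It is therefore a finite linear combination of translates of second order differences. A summation by parts moves one difference to $\mb q_k$, and the result is again bounded by $C_\varepsilon\sum_x\alpha(x)\osc_xg$.

The last two operations produce incomplete terms near $\partial O$. These are bounded by the sum of $C_\varepsilon|\mb q(x)|\osc_xg$ over the points within $C_\varepsilon/N$ of $\partial O$. Their cost is negligible by (ii) and Proposition \ref{pconc}.

In view of \eqref{rough}, the total cost is at most $[C\varepsilon^2+C_\varepsilon\delta^2+o(1)]\mc A_N(u)$. Choose $\delta$ so that $C_\varepsilon\delta^2\le\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
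By Lemma \ref{lterm} and \eqref{rough}, we may take $\mc E_N^i=E_N^i$. Let $p,q\in\{0,1\}^S$ be non-constant, and apply Proposition \ref{pkey} with $g=h_q^*$. By \eqref{dual}, $\mc D_N(f_N,h_q^*)=\mc D_N(h_p,h_q)$. Since $Ih^*_q=q_i$ on $E_i$, $\mc A_N(u_p,Ih_q^*)=\mc A_N(u_p,u_q)$. As $\varepsilon$ is arbitrary,
\[
\mc D_N(h_p,h_q)-\mc A_N(u_p,u_q)=\oP\sqrt{\mc A_N(u_p)\,\mc D_N(h_q)}\;.
\]
The case $p=q$ gives $\mc D_N(h_q)=[1+\oP]\mc A_N(u_q)$. This is the first assertion when $S=A\cup B$ and $q=\mb 1_A$. The second follows by taking for $p$ and $q$ the indicators of $j$ and $i$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec7}

\begin{lemma}\label{lnf}
Let $\sigma$ be a gate of type I or II. The vector $\xi$ exists. There are $C^1$ coordinates $(t,y)$ near $\sigma$, tangent at $\sigma$ to the linear coordinates $x=\sigma+t\xi+y$, in which $F=H+P(t)+Q(y)$. Moreover, $tP'(t)<0$ for $t\ne0$ and $Q(y)>0$ for $y\ne0$. Near $\sigma$, the parts $\{t>0\}$ and $\{t<0\}$ of $\{F<H\}$ lie in two distinct wells.
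\end{lemma}

\begin{proof}
For type II, the coordinates are given by the Morse lemma in $y$, with $t$ as a parameter. Since $\sigma$ is isolated, $P'(t)\ne0$ for $t\ne0$. Since it is a gate, $P$ is negative on both sides of $0$.

For type I, let first $\xi$ be any vector with $\xi\cdot\bb H\xi<0$, and let $y$ range over its $\bb H$-orthogonal complement. The function $s\mapsto F(\sigma+s\xi+y)$ is strictly concave. Its maximum $H+Q(y)$ is attained at a point $s(y)$ of class $C^1$, with $\nabla s(0)=0$. By concavity, for a small fixed $r$, each point of $\{F<H\}$ close to $\sigma$ is joined within this set to one of the points $\sigma\pm r\xi$. These two points would be joined to each other if $Q$ took negative values arbitrarily close to $0$. As $\sigma$ is a gate, $Q\ge0$. A zero of $Q$ then yields a critical point of $F$, so that $Q(y)>0$ for $y\ne0$. Since $Q(y)=\frac12y\cdot\bb Hy+o(|y|^2)$, the Hessian has exactly one negative eigenvalue.

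On the range of $\bb H$, the map $\bb H\bb A^\dagger$ is the product of a map of negative determinant and of a compression of $\bb A^\dagger$, whose determinant is positive. It thus has a negative eigenvalue $-\mu_\sigma$, and so does $\bb A^\dagger\bb H$. For a corresponding eigenvector $\xi$ we have $\bb H\xi=-\mu_\sigma(\bb A^\dagger)^{-1}\xi$. Hence $\xi\cdot\bb H\xi<0$, the $\bb H$-orthogonal complement of $\xi$ is $\bb A(\xi^\perp)$, and the previous paragraph applies to this vector.

Define $t$, with the sign of $s-s(y)$, by $P(t)=F-H-Q(y)$. By Taylor's formula, $t/(s-s(y))$ extends to a continuous function equal to $1$ at the origin. Off the hypersurface $s=s(y)$,
\[
P'(t)\,\partial_st=\partial_sF(s,y)\;,\qquad P'(t)\,\nabla_yt=\nabla_yF(s,y)-\nabla_yF(s(y),y)\;.
\]
As $F$ is $C^2$, these derivatives of $t$ extend continuously across the hypersurface, with values $1$ and $0$ at the origin. So $(t,y)$ are the required coordinates.
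\end{proof}

In these coordinates, let $U$ be the function of $t$ which increases from $0$ to $1$ with derivative $U'=e^{NP}/\int e^{NP}$. We claim that, for a small ball $B$ centered at $\sigma$ and all $g\in H^1_0(B)$,
\begin{equation}\label{U}
\mc A_N(U;B)=[1+o(1)]\,\omega^\sigma_N\;,\qquad|\mc A_N(U,g)|\le o(1)\sqrt{\omega_N^\sigma\,\mc A_N(g)}\;.
\end{equation}
Indeed, the form becomes $N^{d-2}e^{-NH}\int\nabla f\cdot\bb B\nabla g\,e^{-N(P+Q)}\,dt\,dy$, with a continuous matrix $\bb B$. At $\sigma$ we have $\bb A^\dagger\nabla t=\xi/(\xi\cdot\bb A^{-1}\xi)$. The first row of $\bb B(0)$ is therefore $(b(\sigma)/(\xi\cdot\bb A^{-1}\xi),0,\dots,0)$. The measure $(U')^2e^{-N(P+Q)}dt\,dy$ is proportional to $e^{N(P-Q)}dt\,dy$ and concentrates at the origin. We may thus replace $\bb B$ by $\bb B(0)$, within the errors allowed in \eqref{U}. The first integral is then asymptotic to \eqref{om}. The second vanishes, because $U'e^{-NP}$ is constant.

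Let $u=u_p$ with $p\in[0,1]^S$, and extend $p$ to all wells by $p_k=\Pi u([m_k])$. At a gate, with $W_i$ on the side $t>0$ and $W_j$ on the other, let $f_\sigma=p_j+(p_i-p_j)U$. If $\sigma\in\Sigma$ is not a gate, let $f_\sigma=p_k$, where $W_k$ is the only adjacent well.

\begin{lemma}\label{lloc}
For a small ball $B$ centered at $\sigma\in\Sigma$, $\mc A_N(u-f_\sigma;B)$ is bounded by $o(1)\,\mc A_N(f_\sigma;B)$ plus a negligible term, uniformly in $p$.
\end{lemma}

\begin{proof}
Fix a small closed ball $B_1$ centered at $\sigma$ which contains no other critical point. A trajectory of $\dot x=-\nabla F(x)$ which starts near $\sigma$ below the level $H$ must leave $B_1$, and does so below a level $H-c_0$. Only finitely many components of $\{F<H\}$ meet $\{F\le H-c_0\}$. If $r$ is small, those which also meet $B(\sigma,4r)$ have $\sigma$ in their closure, and so are wells. For each of these wells $W_k$, the set $W_k\cap\{F\le H-c_0\}$ lies in a compact connected subset of $W_k$. Decrease $r$ so that $F$ is smaller on these compact sets than anywhere in $B(\sigma,4r)$. Then every $y\in B(\sigma,4r)$ with $F(y)<H$ belongs to a well $W_k$ adjacent to $\sigma$, and is joined to $m_k$ within $\{F\le F(y)\}$.

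Let $T=\{r\le|x-\sigma|\le2r\}$. We claim that
\begin{equation}\label{ann}
\int_Tw\,\big\{(u-f_\sigma)^2+|\nabla u|^2+|\nabla f_\sigma|^2\big\}\quad\text{is negligible.}
\end{equation}
It is enough to consider a neighborhood of a point $x_0\in T$ with $F(x_0)\le H$. Take a small ball $B'$ around $x_0$ satisfying \eqref{slope}, and the corresponding point $y$, which lies in a well $W_k$. Each $x\in B'$ is joined to $y$, and then to $m_k$, within $\{F\le F(x)\}$ and at a fixed distance from $\Sigma$. By Lemma \ref{lch} and Proposition \ref{pconc}, $\int_{B'}w\{(u-p_k)^2+|\nabla u|^2\}$ is negligible. At a gate, the monotonicity of $P$ gives $|f_\sigma-p_k|+|\nabla f_\sigma|\le N^Ce^{NP}$ on $B'$. Moreover $we^{2NP}\le Ce^{-NH}e^{N(P-Q)}$ is negligible on $T$. This proves \eqref{ann}.

Let $\zeta$ be a cutoff equal to $1$ on $B=B(\sigma,r)$ and supported in $B(\sigma,2r)$, and let $g=\zeta(u-f_\sigma)$. Since $\mc A_N(u,g)=0$,
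\[
\mc A_N(g)=-\mc A_N(f_\sigma,g)+\mc A_N(g-u+f_\sigma,g)\;.
\]
The last term is an integral over $T$, and is negligible by \eqref{ann}. The first one vanishes if $\sigma$ is not a gate, and is estimated by \eqref{U} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $u'$ be a second solution with bounded boundary values, possibly for a different set $S$, and let $p'$ be its extended vector of values. By Proposition \ref{pconc}, Lemma \ref{lloc} and \eqref{U}, up to a negligible term,
\begin{equation}\label{net}
\mc A_N(u,u')=\mc C_N(p,p')+o(1)\sqrt{\mc C_N(p)\,\mc C_N(p')}\;.
\end{equation}
Let the boundary values of $u$ be non-constant and in $\{0,1\}^S$. Taking $u'=u$ and using \eqref{rough}, we see that negligible terms are $o(\mc C_N(p))$. Next, let $u'$ be the solution with the values $p'=p-\hat p$ prescribed on all wells. Since $p'$ vanishes on $S$, $\mc A_N(u,u')=0$ and $\mc C_N(p,p')=\mc C_N(p')$. By \eqref{net}, $\mc C_N(p-\hat p)=o(\mc C_N(p))$. The same holds for $q$, and the theorem follows from \eqref{net} with $u'=u_q$.
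\end{proof}

\section{Metastability}\label{sec8}

From now on, $S$ is the set of wells of depth at least $\theta$. The compact sets $\overline D_\delta\cap\{F\le H-\theta+\delta\}\setminus\bigcup_{i\in S}W_i$ decrease to the empty set as $\delta\downarrow0$. Fix $\delta<\theta-\epsilon$ for which this set is empty, and write $D=D_\delta$. By \eqref{poly},
\begin{equation}\label{out}
\pi_N(D\setminus\mc E_N(S))\le N^Ce^{-N(H-\theta+\delta)}\;,\qquad\sum_{x\in D,\,y\notin D}c_N(x,y)\le N^Ce^{-N(H+\delta)}\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
We use the criterion of Beltr\'an and Landim \cite[Theorem 2.1]{BL}, restated in \cite[Theorem 9.1]{LS}. In a fixed environment, it asserts that (a) holds if, for all $i\ne j$ in $S$,
\[
\frac{\beta_N\,\omega_N(i,j)}{\pi_N(\mc E_N^i)}\to r(i,j)\;,\qquad
\max_{y\in\mc E_N^i,\,y\ne[m_i]}\frac{\cp_N(\mc E^i_N,\mc E_N(S\setminus\{i\}))}{\cp_N([m_i],y)}\to0\;.
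\]
By Lemma \ref{lmass} and \eqref{poly}, $\pi_N(\mc E_N^i)=[1+\oP]\nu_N(i)$. The first condition thus holds in probability, by Theorem \ref{t1} and \eqref{rates}. In the second, the numerator is at most $N^Ce^{-NH}$, and the denominator is at least $e^{-N(H-c)}$ by Lemma \ref{lch}. Passing to almost surely convergent subsequences proves (a).

We turn to (b). By \eqref{flat}, applied to the equilibrium potential between $[m_k]$ and the complement of $W_k$, the walk visits $[m_k]$ before leaving $W_k$ with probability tending to $1$. By \eqref{green} and Lemma \ref{lch}, the mean time spent in $W_k\setminus\mc E_N^k$ before this visit is at most $N^Ce^{N\epsilon}=o(\beta_N)$. We may therefore start from $[m_k]$.

Since $\rho>0$, we have $\pi_N([m_k])\ge N^{-1}e^{-N(H-\theta)}$ with $\bb P$-probability tending to $1$. By stationarity, $\mb P_{[m_k]}[X_N(t)=y]\le\pi_N(y)/\pi_N([m_k])$. Hence, by \eqref{out}, the probability of being in $D\setminus\mc E_N(S)$ at a given time, and the mean number of exits from $D$ before time $T\beta_N$, are both at most $e^{-N\delta+o(N)}$. This proves (b).
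\end{proof}

\section{Proof of Theorems \ref{t4} and \ref{t5}}\label{sec9}

\begin{proof}[Proof of Theorem \ref{t4}]
Write $m=[m_i]$. By the choice of $D$, the set $\mc M_N\cap D$ lies in a fixed compact subset of $\bigcup_{j\in S\setminus\{i\}}W_j$, and it meets each of these wells. Moreover,
\[
0\le\cp_N(m,\mc M_N)-\cp_N(m,\mc M_N\cap D)\le\cp_N(m,\Xi_N\setminus D)\;,
\]
which is negligible by \eqref{out}. By Theorem \ref{t1}, $\cp_N(m,\mc M_N)=[1+\oP]\,\overline\omega_N(i)$.

The mean hitting time is $\sum_y\mc G_{\mc M_N}(m,y)$. Fix a small $s\in(0,\theta/2)$. By \eqref{green}, \eqref{flat} and Lemma \ref{lmass}, the points of $W_i$ with $F\le F(m_i)+s$ contribute $[1+\oP]\nu_N(i)/\overline\omega_N(i)$. This ratio is at least $N^{-C}e^{N\theta}$. By \eqref{poly}, the points with $F>F(m_i)+s$ contribute at most $N^Ce^{N(\theta-s)}$.

It remains to consider $y\notin W_i$ with $F(y)\le F(m_i)+s$. If $s$ is small, the component of $\{F<F(y)+\theta/2\}$ containing $y$ meets $\{F\le F(m_i)\}$. Otherwise, a limit point of counterexamples with $s\downarrow0$ would satisfy $F\le F(m_i)$ and would eventually belong to their components. The minimum of $F$ on this component is thus attained at a local minimizer $x\notin W_i$ with $[x]\in\mc M_N$. By Lemma \ref{lch}, $\cp_N(y,\mc M_N)\ge N^{-C}e^{-N(F(y)+\theta/2)}$ if $y\notin\mc M_N$. By \eqref{green}, all these points together contribute at most $N^Ce^{N\theta/2}$.
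\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Since the weights are bounded above and below, the environment was averaged in an essential way only in \eqref{rand} and in Lemma \ref{lmass}. All other bounds hold for every environment.

We may assume that the field $(a^x,\rho^x)_x$ generates the $\sigma$-algebra. Approximate $\phi_k$ and the coefficients of $K_k$ in $L^2$ by bounded functions of finitely many sites. Then $Z$ is such a function too, and $\bb EZ\le C\varepsilon^2$. Splitting $\bb Z^d$ into cosets of a sparse sublattice and applying Hoeffding's inequality, we get
\[
\bb P\Big[\,\Big|\sum_x\lambda(x)(Z^{Nx}-\bb EZ)\Big|>s\Big]\le Ce^{-cs^2/\max\lambda}
\]
for all deterministic weights $\lambda\ge0$ of bounded total mass, and similarly for $\rho$. By the Borel-Cantelli lemma, it suffices to show that the weights $\lambda_N$ of Lemma \ref{lmass} and the weights $\mf m/\mc A_N(u)$ on $O$ are at most $N^{-c}$.

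Let $\varkappa\le1$ be the H\"older exponent. We have $F\le F(m_i)+C/N$ on a ball of radius $N^{-1/(1+\varkappa)}$ around $m_i$, which settles the first case. For the second, let $x\in O$ and $r=N^{-1/3}$. If $|\nabla F(x)|\ge Cr^\varkappa$ with $C$ large, then \eqref{slope} holds, and Lemma \ref{lag} gives $\mf m(x)\le e^{-cN^{1/3}}\mc A_N(u)$. Otherwise, $|\nabla\log w|\le C/\ell$ on the ball $B(x,\ell)$ of radius $\ell=N^{-1+\varkappa/3}$. The interior gradient estimate for \eqref{pde} (see \cite[Theorems 8.17 and 8.32]{GT}) bounds $|\nabla u|^2$ on $B(x,\ell/2)$ by a constant times its average on $B(x,\ell)$. Hence $\mf m(x)\le CN^{-d\varkappa/3}\mc A_N(u)$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{pex}. In all examples $b_{N,\gamma}=b=\rho=1$ and $G_N=0$.

\smallskip\noindent{\bf One dimension.} Let $\Gamma$ consist of the cycle $(0,1,0)$, with weight $a$. Then
\[
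\frac1{\cp_N}=\sum_x\frac1{a^{Nx}}\,e^{N\max\{F(x),F(x+1/N)\}}\;,
\]
the sum running over the edges between the two sets $\mc E^i_N$. Under (H2), $\bb A=1/\bb E[1/a]$.

For (a), take independent weights $a\le1$ with $\bb E[1/a]=\infty$ and finite negative moments of all orders below $1$. Replace $a$ by $\max\{a,1/n\}$, which increases the capacity. Apply Theorems \ref{t1} and \ref{t2}, and let $n\to\infty$.

For (e), take $a=1$, $H=0$, and $F(x)=-|x|$ near the top of the barrier. Then $1/\cp_N\to2/(1-e^{-1})$, while $1/\bcp_N\to2$.

Example (d) is an instance of the failure of the pointwise ergodic theorem for moving averages \cite{ADJ}. Put the saddle point at $1$. Choose distinct primes $p_k$ with $\sum_kp_k^{-1/3}<1$. For each $k$, mark a block of $\lfloor p_k^{2/3}\rfloor$ consecutive sites, repeated with period $p_k$, with independent uniform shifts. Let $a=2$ on the marked sites and $a=1$ elsewhere. This field is stationary and ergodic, and $\bb A<2$. For every $k$, some block is centered within distance $1$ of an integer $N_k\in[p_k,2p_k]$. Only the sites at distance $o(N_k^{2/3})$ from $N_k$ contribute asymptotically to the sum above. Hence $\cp_{N_k}/\bcp_{N_k}\to2/\bb A\ne1$.

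\smallskip\noindent{\bf Two dimensions.} Let $\Xi=(-2,2)^2$, $F=(x_1^2-1)^2+x_2^2$ and $H=1$. Let $\Gamma_*$ consist of the cycles $(0,e_1,0)$ and $(0,e_2,0)$.

For (b), take $\Gamma=\Gamma_*$ and vertical weights equal to $1$. Let the horizontal weights $a\ge1$ be constant on each row and independent between rows, with $\bb Ea=\infty$ and finite moments of all orders below $1$. The walk is reversible, so replacing $a$ by $\min\{a,n\}$ decreases the capacity. After this replacement $\boldsymbol\chi(z)=z$ and $\bb A=\operatorname{diag}(\bb E\min\{a,n\},1)$. Apply Theorems \ref{t1} and \ref{t2}, and let $n\to\infty$.

For (c), give weight $1$ to $\Gamma_*$. Cut $\bb Z^2$ into horizontal strips by a stationary renewal process, on whose probability space $\tau_{e_1}$ is the identity. In a strip of height $\ell$, give weight $1$ to the counterclockwise boundary of every $\ell\times\ell$ square it contains. All other squares have weight $0$. Let $K$ be the height of the strip containing the edge $(0,e_2)$. The squares contribute $4^s\,\bb EK^{s-1}$ to $\bb E\sum_\gamma|\gamma|^sa_\gamma$. Choose the law so that $\bb EK^2=\infty$ and all lower moments are finite.

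The definition of $\mf N$ and Lemma \ref{lann} require only the first moment of $|\gamma|$. Let $\chi$ be a harmonic cocycle of finite energy and mean $\eta$. The cocycle identity shows that $\chi(e_1)$ is shift invariant, hence equal to $\eta_1$. The vertical conductances equal $2$, and $c(-e_1,0)-c(e_1,0)=K-K^{-e_2}$. Harmonicity therefore says that $2\chi(e_2)-\eta_1K$ is shift invariant, hence constant. As $\chi(e_2)\in L^2$ and $K\notin L^2$, we get $\eta_1=0$.

By Lemma \ref{lann}, $\overline{e_1}\in\mf N$. So for each $\varepsilon$ there is a bounded $\phi$ such that $J(0,\phi)-\overline{e_1}$ is a finite sum of circulations plus a flow of norm at most $\varepsilon$. Define $\mc A_N$, and the equilibrium potential $u$ between the two wells, with the identity matrix in place of $\bb A$. Run the proof of Proposition \ref{pkey} with $f(x)=\phi^{Nx}v_1(x)$. As the term $\Pi u$ is absent, Step 1 uses only $\bb E\sum_\gamma|\gamma|a_\gamma<\infty$, and the other steps are unchanged. We find that
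\[
\mc D_N(f,g)-\int w\,\partial_1u\,\partial_1Ig
\]
costs at most $[C\varepsilon^2+o(1)]\mc A_N(u)$. Here $\xi=e_1$, so $\int w(\partial_2u)^2=o(\mc A_N(u))$ by Proposition \ref{pconc} and Lemma \ref{lloc}. By rule (ii), the integral above may be replaced by $\mc A_N(u,Ig)$.

Take for $g$ the equilibrium potential of the reversed walk between the sets $E^i_N$. Since $f$ vanishes on these sets, $\mc D_N(f,g)=0$. We conclude that $\mc A_N(u)\le\mc R_N\cp_N^{1/2}$, with $\limsup_N\bb E[\mc R_N^2]/\mc A_N(u)\le C\varepsilon^2$. As $\mc A_N(u)$ is of order $\kappa_N$ and $\varepsilon$ is arbitrary, $\cp_N/\kappa_N\to\infty$ in probability. \qed

\end{document}
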